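\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\p}{\mathfrak p}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\FJ}{FJ}
\DeclareMathOperator{\Gal}{Gal}

\title{Weight one forms and cohomology of a quasi-split $U(4)$}
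\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marshall used the endoscopic classification to bound the second and third $L^2$ Betti numbers of congruence quotients of $U(2,2)$, at split level, by the volume to the power $8/15+\epsilon$. We derive his theorem from Fourier expansions, without any trace formula. In degree 3 the main input is the theorem of Deligne and Serre on modular forms of weight one. In degree 2 it is the valence formula, which gives the exponent $2/5+\epsilon$ at every level.
\end{abstract}

\maketitle

\section{Introduction}

Fix an imaginary quadratic field $E$, and let $G$ be the quasi-split unitary group in four variables attached to $E/\Q$. Take a congruence lattice $\Gamma\subset G(\Q)$ with principal congruence subgroups $\Gamma(n)$, and a maximal compact subgroup $K_\infty$ of $G(\R)=U(2,2)$. The quotients $Y(n)=\Gamma(n)\backslash G(\R)/K_\infty$ have complex dimension 4, and their volumes are comparable to $V(n)=|\Gamma:\Gamma(n)|$. Write $h^i_{(2)}$ for the dimension of the space of square-integrable harmonic $i$-forms. As $h^4_{(2)}(Y(n))$ has order $V(n)$ and $h^1_{(2)}(Y(n))$ vanishes, the degrees of interest are 2 and 3.

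The representations that contribute in these degrees are nontempered, so the density conjecture of Sarnak and Xue \cite{SX} predicts a power saving over $V(n)$. Marshall \cite{Ma} proved the bound $V(n)^{8/15+\epsilon}$ in both degrees when the prime factors of $n$ split in $E$, and predicted the exponent $2/5$ in degree 2. His method was carried to other unitary groups by Marshall and Shin \cite{MS}, Gerbelli-Gauthier \cite{Ge}, and Dalal and Gerbelli-Gauthier \cite{DG}. A bound for Speh representations, of the kind he needed for the smaller exponent, appears in \cite{DGM}.

These bounds for cohomology all rest on the endoscopic classification \cite{Mok}, and hence on the stabilization of the twisted trace formula. Marshall's proof also uses the ordinary and twisted fundamental lemmas, the character identities for Arthur packets, and cases of the Ramanujan conjecture for $GL_2/E$. We give a proof that needs none of these results.

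\begin{theorem}\label{simple}
We have $h^2_{(2)}(Y(n))\ll_\epsilon V(n)^{2/5+\epsilon}$ for all $n$. If every prime factor of $n$ splits in $E$, we also have $h^3_{(2)}(Y(n))\ll_\epsilon V(n)^{8/15+\epsilon}$.
\end{theorem}

Theorem \ref{main} is the adelic version, and it contains Marshall's bound $n^9$ in both degrees. The deepest global result we use is the theorem of Deligne and Serre \cite{DS}. The local inputs are standard models for the cohomological representations of $U(2,2)$, and the representation theory of $GL_4(\Q_p)$. Cuspidal and residual forms are treated together.

\subsection{Outline of proof}

A form on $G$ has Fourier coefficients, indexed by binary Hermitian forms $T$, which are automorphic on $U(T)$. It also has Fourier--Jacobi coefficients, which are modular forms in one variable. In degree 2 each $T$ carries a bounded amount of information, and it is enough to count classes of $T$ up to a Sturm bound.

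In degree 3 our starting point is that some Fourier--Jacobi coefficients have \emph{weight one}. Consider for instance a holomorphic 3-form in the variable $\sm{z'&z_1\\z_2&z}$. The coefficient of $dz'\wedge dz_1\wedge dz_2$ expands into Jacobi forms of weight 2 in two elliptic variables, and their theta components have weight 1. The argument then has two steps.

\noindent{\bf Step 1:} Apply Deligne--Serre to these forms. The finiteness of the Galois images forces $\pi_p=(\chi_p\circ\det)\times\mu_p$ for every contributing $\pi$ and every split $p$, with the $\chi_p$ coming from one Hecke character. There are $O(n)$ choices for this character.

\noindent{\bf Step 2:} Show that a fixed finite set of $T$ detects all contributing $\pi$. Given the character, the count is then the size of the Grassmannian of planes in $(\Z/n)^4$ times the dimension of a space of forms of level $n$ on $U(T)$. This product is $O(n^8)$.

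Several of the ideas have precedents. Serre and Stark \cite{SS} showed that the arithmetic of forms of small weight can force them to be degenerate. Weissauer \cite{We} described the holomorphic 2-forms on Siegel threefolds by theta series. Comparing multiplicities through a Fourier coefficient is a method of Howe and Li \cite{Li3}. Lemma \ref{content} is a version of the theorems of Zagier \cite{Za} and Yamana \cite{Ya} on primitive coefficients. Section \ref{two} combines an analogue of the Maass relations (compare \cite{PS}) with a dimension estimate in the manner of Aoki \cite{Ao}. We have not seen weight one forms used for this problem before.

\section{Fourier expansions on $U(4)$}

\subsection{Notation}

Let $\cO=\Z[\theta]$ and $D_E$ be the ring of integers and the discriminant of $E$, and let $c$ be its conjugation. Let $\psi$ be the standard character of $\A/\Q$. Fix a Hecke character $\kappa$ of $E$ that extends the quadratic character of $E/\Q$ and has $\kappa_\infty(z)=z/|z|$. Groups act on functions by right translation. Implied constants may depend on $E$.

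We realize $G$ as the unitary group of $\sm{0&1_2\\-1_2&0}$ in the basis $e_1,e_2,f_1,f_2$. Let $K(L)\subset G(\widehat\Z)$ be the principal congruence subgroup of level $L$, and put $\Gamma_L=G(\Q)\cap K(L)$. The Siegel parabolic is $P=MN$. Here $N$ consists of the $u(b)=\sm{1&b\\0&1}$ with $b$ Hermitian, and we identify $a\in GL_2(E)$ with $\diag(a,a^{*-1})\in M(\Q)$.

Let $J$ and $Q$ be the stabilizers of the vector $e_1$ and of its line. Thus $Q$ is generated by $J$ and the elements $\diag(\alpha,1)\in M$. We have $J=G_1R$, where $G_1\supset SL_2$ is the unitary group of $\langle e_2,f_2\rangle$, and $R$ is a Heisenberg group with center $\{u(\diag(*,0))\}$. The elements $d(\alpha)=\diag(1,\alpha)\in M$ form the diagonal torus of $G_1$.

For a Hermitian matrix $T$ put $T[a]=a^*Ta$. We use three standard facts.

\begin{enumerate}[(F1)]
\item $G(\Q)P(\A)$ is dense in $G(\A)$, by weak approximation on $G/P$. The same holds for $(J,J\cap P)$ and $(G_1,G_1\cap P)$.
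\item If $T$ is nondegenerate and $m\ne0$, then $SU(T)$ acts simply transitively on the quadric $T[x]=m$. If this quadric has real points, it has rational points, and it satisfies strong approximation away from any place where $SU(T)$ is noncompact.
\item The subgroup of level $q^j$ in $SL_2(\Z_q)$ and the matrix $\sm{1&q^{-j-1}\\0&1}$ generate $SL_2(\Q_q)$. Indeed, they generate an open subgroup containing an element of trace $2+1/q$.
\end{enumerate}

\subsection{Fourier coefficients}

For a smooth function $\phi$ on $G(\Q)\backslash G(\A)$, a rational Hermitian matrix $T$, and $m\in\Q$, put
\[
\phi_T(g)=\int_{N(\Q)\backslash N(\A)}\phi(u(b)g)\psi(-\tr Tb)\,db,\qquad \phi_m=\sum_{T_{11}=m}\phi_T.
\]
For $a\in M(\A)$, we say that $(T,a)$ \emph{occurs} in $\phi$ if $\phi_T(a)\neq0$. In that case $(T[\gamma],\gamma^{-1}a)$ occurs for every $\gamma\in M(\Q)$. By (F1), some pair occurs in any nonzero $\phi$.

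For $T$ over $E_q$, let $c_q(T)$ be the minimum of $\ord_qT[x]$ over $x\in\cO_q^2$. It is attained at one of $e_1$, $e_2$, $e_1+e_2$, $e_1+\theta e_2$. We call $T$ \emph{primitive} if $c_q(T)=0$. When $q\nmid D_E$, a primitive $T$ represents every unit.

\begin{lemma}\label{content}
Let $\phi$ be fixed by $K(L)$. If a pair with $T\ne0$ occurs in $\phi$, then a pair occurs with $|c_q(T[a_q])|\le\ord_qL$ for every prime $q$.
\end{lemma}

\begin{proof}
The bound $c_q\ge-\ord_qL$ holds for every pair that occurs. Using $M(\Q)$, assume that $m=T_{11}\neq0$. After translating $\phi$ by the standard maximal compact subgroup of $M(\A)$, assume that $a$ is upper triangular. Let $h\neq0$ be the restriction of $\phi_m$ to $aJ(\A)=J(\A)a$.

Let $\Delta_q$ be the identity minus the average over $u(\diag(0,(qL)^{-1}\Z_q))$. Suppose that a function fixed by $J(\Q_q)\cap K(L)$ is killed by $\Delta_q$. By (F3) it is fixed by $SL_2(\Q_q)$. It is then fixed by $R(\Q_q)$, which is generated by the $SL_2(\Q_q)$-conjugates of any open subgroup. So it is zero if the center of $R(\Q_q)$ acts on it by a nontrivial character.

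We may therefore apply $\Delta_q$ to $h$, for each of the finitely many $q$ at which $T[a_q]_{11}$ is not a unit, and keep a nonzero function. By (F1) this function is nonzero on $(J\cap P)(\A)a$. Hence some $(T',a')$ occurs with $T'[a']_{11}=T[a]_{11}$, and with $T'[a'_q]_{22}\notin qL\Z_q$ at these $q$.
\end{proof}

\subsection{Fourier--Jacobi coefficients}

For $m\ne0$, let $\omega_m$ be the Weil representation of $J(\A)$ on $\cS(\A_E)$ attached to $\psi$, $\kappa$, and the Hermitian line $\langle m\rangle$. Let $\vartheta_\varphi(j)=\sum_{x\in E}\omega_m(j)\varphi(x)$. Following \cite{Ik}, put
\[
\FJ_m(\phi,\varphi)(h)=\int_{R(\Q)\backslash R(\A)}\phi(rh)\overline{\vartheta_\varphi(rh)}\,dr,\qquad h\in G_1(\A).
\]
This pairing is invariant under $R(\A)$ and equivariant under $G_1(\A)$. Unfolding $\vartheta_\varphi$ shows that the $t$-th Fourier coefficient of $f=\FJ_m(\phi,\varphi)$ satisfies
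\begin{equation}\label{FJ}
f_t(d(\alpha))=\overline{\kappa(\alpha)}\,|\alpha|_E^{-1/2}\int_{\A_E}\phi_{\diag(m,t)}\begin{pmatrix}1&x\\0&\alpha\end{pmatrix}\overline{\varphi(x)}\,dx.
\end{equation}
If $\phi_m$ is nonzero on $R(\A)h$, then some $\FJ_m(\phi,\varphi)$ is nonzero at $h$, by completeness of the theta functions.

\section{The cohomological representations}

\subsection{Reduction to multiplicities}

Put $X(L)=G(\Q)\backslash G(\A)/K_\infty K(L)$.

\begin{theorem}\label{main}
We have $h^2_{(2)}(X(L))\ll_\epsilon L^{7+\epsilon}$ for all $L$. If $n_0$ is fixed and every prime factor of $n$ splits in $E$, we have $h^3_{(2)}(X(n_0n))\ll_{n_0}n^9$.
\end{theorem}

Harmonic forms pull back injectively to finite covers, and the groups of level $n$ in \cite{Ma} contain $K(n_0n)$ for a fixed $n_0$. Theorem \ref{main} therefore gives Marshall's bound $n^9$ in both degrees. It also gives Theorem \ref{simple}. Indeed, $V(n)=n^{15+o(1)}$, and the translates of the identity component of $X(L)$ by the center of $G(\A_f)$ fill $\gg_\epsilon L^{1-\epsilon}$ components, as one sees by taking determinants.

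For an irreducible unitary representation $\Pi$ of $G(\R)$, let $\cH=\cH_\Pi$ be the space of $G(\A_f)$-smooth vectors in $\Hom_{G(\R)}(\Pi,L^2(G(\Q)\backslash G(\A)))$. It is admissible and unitary. If $w\in\cH$ and $F\in\Pi^\infty$, then $w(F)$ is a smooth function of moderate growth. Matsushima's formula \cite{BG} reads
\[
h^i_{(2)}(X(L))=\sum_\Pi\dim H^i(\mathfrak g,K_\infty;\Pi)\,\dim\cH_\Pi^{K(L)}.
\]
By \cite{VZ}, six representations contribute in degree 3. They are the $A_{\mathfrak q}$ with Levi subgroup $U(1,1)\times U(1,0)\times U(0,1)$, one for each ordering of the factors. Hodge type $(1,1)$ comes from the trivial representation and from the single $A_{\mathfrak q}$ with Levi subgroup $U(1,1)^2$. The rest of degree 2 consists of holomorphic forms and their conjugates. As $\Pi$ and $\overline\Pi$ have equal multiplicities, we need only treat one of them.

\subsection{Models at the real place}

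Let $V$ be a complex Hermitian plane, and write $(x,x)$ for the Gram matrix of $x=(x_1,x_2)\in V^2$. In the Weil representation of $G(\R)\times U(V)$ on $\cS(V^2)$, the group $U(V)$ acts linearly, and
\[
u(b)\Phi(x)=\psi(\tr b(x,x))\Phi(x),\qquad a\Phi(x)=|\det a|^2\Phi(xa).
\]
Let $\sigma$ be an irreducible unitary representation of $U(V)$. For $\xi\in\sigma^\infty$ and a basis $x$ of $V$, put
\[
F_{\Phi,\xi}(x)=\int_{U(V)}\Phi(h^{-1}x)\sigma(h)\xi\,dh.
\]
Li \cite{Li1} proved that the span of these functions, completed in the $L^2$ norm on $U(V)\backslash V^2$, is an irreducible unitary representation of $G(\R)$, the theta lift of $\sigma^\vee$. We use the following cases. Weights refer to an orthogonal basis of $V$ whose first vector is positive, and the integers $k,\delta$ are for later use.
\[
\begin{array}{c|c|l|c|c}
&\text{signature}&\sigma&k&\delta\\\hline
\text{I}&(2,0)&\text{weights }(1,-1),(0,0),(-1,1)&1&1\\
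\text{II}^\pm&(1,1)&\text{discrete series with weights }\pm(1-j,3+j),\ j\ge0&1&-1\\
\text{III}&(1,1)&\det^2&3&-1
\end{array}
\]

After a twist by a power of $\det$, which we suppress, each lift has the infinitesimal character of the trivial representation \cite{Pr}. By the correspondence of $K$-types of least degree (\cite{Ho}, \cite[Lemma 1.4.5]{Pa}), the four lifts and their conjugates contain the $K_\infty$-types
\[
(2,1;-1,-2),\quad(0,-1;2,-1),\quad(1,-2;1,0),\quad(1,-1;1,-1)
\]
and their duals. These are the lowest $K_\infty$-types of the seven $A_{\mathfrak q}$ above. So by \cite[Prop.~6.1]{VZ}, cases I and II and their conjugates account for degree 3, and case III is the representation of type $(1,1)$. For I and II this is also a case of \cite{Li2}. From now on $\Pi$ is one of these four lifts.

\begin{lemma}\label{functional}
Let $T$ be nondegenerate, and let $\ell$ be a continuous functional on $\Pi^\infty$ with $\ell(u(b)F)=\psi(\tr Tb)\ell(F)$. Then $\ell=0$ unless $T=(x_T,x_T)$ for a basis $x_T$ of $V$. In that case there is a continuous functional $\ell'$ on $\sigma^\infty$ with $\ell(F)=\ell'(F(x_T))$ for all $F=F_{\Phi,\xi}$.
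\end{lemma}

\begin{proof}
This is a simple case of \cite{GZ}. The distribution $\Phi\mapsto\ell(F_{\Phi,\xi})$ is killed by the entries of $(x,x)-T$. These cut out transversally a set that is either empty or a single free $U(V)$-orbit, so we have a distribution on that set. Its invariance under $(\Phi,\xi)\mapsto(h\Phi,\sigma(h)\xi)$ gives the stated form.
\end{proof}

If $\delta(x_1,x_1)>0$, the line $x_1^\perp$ is positive. Write $x_2=x_1y+x_2'$ with $y\in\C$ and $x_2'\in x_1^\perp$. We call $v=F_{\Phi,\xi}$ \emph{special} if
\[
\Phi(x)=\beta(x_1,y)\det(x_1,x_2')^{k-1}e^{-2\pi(x_2',x_2')},
\]
with $\beta$ smooth and compactly supported in the region $\delta(x_1,x_1)>0$. The elements $\diag(\alpha,1)$ preserve the set of special vectors.

\begin{lemma}\label{special}
\begin{enumerate}[(a)]
\item If $x$ is a basis with $\delta(x_1,x_1)>0$, then $v(x)\ne0$ for some special $v$.
\item Let $v$ be special, $w\in\cH$, and $\phi=w(v)$. Then $\phi_m$ vanishes on $Q(\A)$ unless $\delta m>0$. Every $\FJ_m(\phi,\varphi)$ is holomorphic of weight $k$, with an archimedean central character that depends only on $\Pi$.
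\end{enumerate}
\end{lemma}

\begin{proof}
The vector $v(x)$ is a nonzero multiple of $\int\beta(h^{-1}x_1,y)\det(h)^{1-k}\sigma(h)\xi\,dh$. The table shows that $\sigma\otimes\det^{1-k}$ has a weight $(0,*)$, that is, a vector $\xi$ fixed by $U(x_1^\perp)$. Concentrating $\beta\geq0$ near $(x_1,y)$ proves (a).

The generator $Z$ of the center of $\operatorname{Lie}R(\R)$ multiplies $\Phi$ by $2\pi i(x_1,x_1)$. Thus $v$ is in the image of $Z-2\pi im'$ whenever $\delta m'\le0$, which gives the vanishing in (b).

The Lie algebra of $G_1(\R)$ acts in the Weil representation by quadratic operators. So for each $A$ in its complexification there is an $A'$ in the enveloping algebra of $R(\R)$ such that $A^\sharp=ZA-A'$ kills every $\omega_{m,\infty}$. It follows that
\[
\FJ_m(A^\sharp\phi,\varphi)=2\pi im\,A\FJ_m(\phi,\varphi).
\]
For fixed $x_1$, the group $J(\R)$ acts on functions of $(y,x_2')$ by $\omega_{(x_1,x_1),\infty}\otimes\omega'$, where $\omega'$ is a Weil representation of $G_1(\R)$ for the positive line $x_1^\perp$. There $A^\sharp$ acts as $Z\omega'(A)$. The function $\det(x_1,x_2')^{k-1}e^{-2\pi(x_2',x_2')}$ is a lowest weight vector of weight $k$ in $\omega'$, and an eigenvector of the center. The differential equations that express this therefore hold for $\FJ_m(\phi,\varphi)$.
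\end{proof}

\subsection{Nondegenerate coefficients}\label{nondeg}

Fix a special $v\ne0$. Suppose that $(T,a)$ occurs in $w(v)$, and let $q$ be a prime. By Lemma \ref{special}(b) we have $T\ne0$. Weak approximation gives $\gamma\in M(\Q)\cap a_qGL_2(\cO_q)$, close to $a_\infty$, with $\ord_qT[\gamma]_{11}=c_q(T[a_q])$. Then $(T[\gamma],1)$ occurs in $(gw)(v)$, where $g=(\gamma^{-1}a)_f$. We call this change \emph{recentering at $q$}. It preserves the level at $q$, because $g_q\in GL_2(\cO_q)$.

\begin{lemma}\label{bounded}
Given $q$ and $j\ge0$, there are an integer $j'$ and a compact open set $\Omega_{q,j}$ of nondegenerate Hermitian matrices over $E_q$ with the following properties. If $w\in\cH$ is nonzero and has level $q^j$ at $q$, then
\begin{enumerate}[(a)]
\item some $\FJ_m((gw)(v),\varphi)$ with $g\in M(\A_f)$ is nonzero and has level $q^{j'}$ at $q$;
\item some $(T,a)$ with $T[a_q]\in\Omega_{q,j}$ occurs in $w(v)$.
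\end{enumerate}
If $j=0$ and $\kappa$ is unramified at $q$, we may take $j'=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{content} and recentering, we may assume that $f=\FJ_m(w(v),\varphi)\ne0$ with $|\ord_qm|\le j$. Averaging $\varphi$ over the subgroup of level $q^j$ in $R(\Z_q)$ does not change $f$. At $q$, the function $\varphi$ is then invariant under $q^j\cO_q$ and supported in $D_E^{-1}q^{-2j}\cO_q$. Such functions form a finite-dimensional space, which is fixed by a subgroup of $G_1(\Z_q)$ of some level $q^{j'}\geq q^j$, uniformly in $m$. In the unramified case the space is spanned by $1_{\cO_q}$, and $j'=0$. This proves (a).

As $f$ has positive weight, strong approximation shows that it is not fixed by $SL_2(\Q_q)$. By (F3) and (F1), some $f_t(d(\alpha))$ with $|\ord_q(t\alpha_q\bar\alpha_q)|\le j'$ is nonzero. Now (\ref{FJ}) gives a pair whose matrix at $q$ is $\diag(m,t\alpha_q\bar\alpha_q)[\sm{1&x_q\\0&1}]$ with $x_q$ bounded. These matrices lie in a fixed compact set of nondegenerate matrices. We take $\Omega_{q,j}$ to be a $GL_2(\cO_q)$-stable neighborhood of it.
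\end{proof}

\begin{cor}\label{reduced}
Let $w\in\cH^{K(L)}$ be nonzero, and let $S$ be a finite set of primes. Some $(T,a)$ occurs in $w(v)$ such that $T[a_q]\in\Omega_{q,\ord_qL}$ for $q\in S$, and $T[a_q]$ is primitive for all $q\nmid L$ outside $S$.
\end{cor}

\begin{proof}
Convolution over $N(\Q_q)$ with the Fourier transform of $1_\Omega$ multiplies $\phi_T(a)$ by $1_\Omega(T[a_q])$, and preserves the level at other primes. By Lemma \ref{bounded}(b) we may apply these operators for all $q\in S$ without killing $w$. Then apply Lemma \ref{content}.
\end{proof}

\section{The case $i=2$}\label{two}

\begin{prop}\label{twoprop}
If $D_E\mid L$, then $h^2_{(2)}(\Gamma_L\backslash G(\R)/K_\infty)\ll_\epsilon L^{6+\epsilon}$.
\end{prop}

This gives the first half of Theorem \ref{main}. Indeed, $X(L)$ has $\ll_\epsilon L^{1+\epsilon}$ components, and each is covered by $\Gamma_{CL}\backslash G(\R)/K_\infty$ for a fixed $C$.

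\subsection{Holomorphic forms}

Here we may work on all of $X(L)$. The symmetric space is a tube domain in $M_2(\C)$. Its bundle of holomorphic 2-forms splits equivariantly into the self-dual and anti-self-dual parts for the quadratic form $\det$. Both parts of a holomorphic $L^2$ form are holomorphic and $L^2$, hence closed. Their $T$-th Fourier coefficients are therefore killed by exterior multiplication by $\tr(T\,dz)$. This multiplication is injective on both parts when $\det T\ne0$, so only degenerate $T$ occur.

A form is thus determined by its coefficients, which lie in $\C^6$, at the pairs $(\diag(m,0),a)$. Here $a$ runs over $B(E)\backslash M(\A_f)/(M\cap K(L))$, where $B$ is the lower triangular subgroup. There are $\ll|GL_2(\cO/L)|/|\cO/L|\le L^6$ such $a$. By Lemma \ref{content}, for each $a$ we need only $m=0$ and $O_\epsilon(L^\epsilon)$ other values.

\subsection{Forms of type $(1,1)$}

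Let $\Pi$ be as in case III. For $w\in\cH^{K(L)}$ and nondegenerate $T$, let $w_T$ be the functional $F\mapsto w(F)_T(1)$. By Lemma \ref{functional} it lies in a space of dimension at most one, and it vanishes unless $T$ is indefinite. For $\gamma\in SL_2(\cO)$, we have $w_{T[\gamma]}=0$ if and only if $(\gamma_fw)_T=0$.

\begin{lemma}\label{sturm}
Let $v$ be special. If $w(v)_m$ is nonzero on $J(\R)$, then $w_T\ne0$ for some $T$ with $0<|\det T|\le L^2|m|$.
\end{lemma}

\begin{proof}
The restrictions of the $\FJ_m(w(v),\varphi)$ to $SL_2(\R)$ give a nonzero space of classical modular forms of weight 3. This space is stable under the subgroup of level $L$ in $SL_2(\Z)$. Suppose the lemma fails. By (\ref{FJ}) and $\A_E=E+\C+L\widehat\cO$, no $f$ in the space has a Fourier coefficient with $0<t\le L^2$.

Consider the Rankin--Cohen bracket $g=3ff''-4f'^2$, which has weight 10. It vanishes at $\infty$ to order greater than $L^2$. So do its translates by the matrices that are upper unipotent modulo $L$, and these form a subgroup of index at most $L^2$. The mean order of the $SL_2(\Z)$-translates of $g$ therefore exceeds $1>10/12$, and the valence formula gives $g=0$. If $f\neq0$, this says that $(f^{-1/3})''=0$. As $f$ is periodic it must be constant, which is impossible in weight 3.
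\end{proof}

Let $w\ne0$ be supported on the identity component. The set $\Gamma_LQ(\R)$ is dense in $G(\R)$ \cite[Lemma 8.5]{Mos}, so Lemma \ref{sturm} shows that some $w_T$ is nonzero. Choose such a $T$ with $|\det T|$ minimal. Write $T=dT_0$, where $T_0$ is primitive at all primes, $\det T_0=-D$, and $Ld$ is a positive integer.

Let $\ell$ be a prime not dividing $D_E^2D$. If $\ell$ lies in a suitable reduced class modulo $D_E$, then at every prime $T_0$ represents $-\ell$ by a unimodular vector. By the prime number theorem for progressions we may take $\ell\ll\log(2+D)$. By (F2) there is $\gamma\in SL_2(\cO)$ with $T[\gamma]_{11}=-d\ell$. Lemmas \ref{functional} and \ref{special}(a) allow us to apply Lemma \ref{sturm} to $\gamma_f^{-1}w$ with $m=-d\ell$. Minimality gives $d^2D\le L^2d\ell$, so that
\[
(Ld)D\ll L^3\log(2+D).
\]
This leaves $O_\epsilon(L^{3+\epsilon})$ pairs $(d,D)$.

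It remains to count the $T_0$ of given determinant modulo the subgroup of level $L$ in $SL_2(\cO)$. As $T_0$ is indefinite, the Hasse principle and strong approximation for $SU(T_0)$ make this a local question. At $q$, after one of four changes of basis, we have
\[
T_0=\diag(m,-D/m)\left[\sm{1&x\\0&1}\right],\qquad m\in\Z_q^\times,\quad x\in D_E^{-1}\cO_q.
\]
Upper triangular matrices of level $L$ let us change $x$ by $L\cO_q$, and $m$ by the norm of any unit congruent to 1 modulo $D_EL$. So there are $O(q^{3\ord_qL})$ orbits at $q\mid L$, and one orbit at $q\nmid L$. This gives $O_\epsilon(L^{3+\epsilon})$ classes for each $(d,D)$. Hence $O_\epsilon(L^{6+\epsilon})$ linear conditions force $w=0$, and Proposition \ref{twoprop} is proved.

\section{The case $i=3$}

Let $\Pi$ be as in case I or II, so that $k=1$. We may move the split part of $n_0$ into $n$, and enlarge $n_0$. The second half of Theorem \ref{main} then reduces to the following.

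\begin{prop}\label{threeprop}
Let $n_0$ be a product of nonsplit primes, including all those at which $\kappa$ ramifies. If $n$ is a product of split primes, then $\dim\cH^{K(n_0n)}\ll_{n_0}n^9$.
\end{prop}

At a split prime $p$ we choose $\p\mid p$, and use it to identify our unitary groups with general linear groups. Our statements hold for either choice.

\subsection{Forms of weight one}\label{one}

Let $\cW$ be the space of automorphic forms on $G_1$ with the archimedean type in Lemma \ref{special}(b). They extend to the similitude group, which is $(GL_2\times\operatorname{Res}_{E/\Q}\mathbb G_m)/\mathbb G_m$. We may therefore write $\cW$ as a direct sum of irreducible $G_1(\A_f)$-modules $\rho$, each consisting of restrictions of forms in some $\tau\boxtimes\lambda\kappa^e$. Here $\tau$ is generated by a cuspidal or Eisenstein newform of weight one, $\lambda$ is a Hecke character of $E$ of finite order, and $e$ is a fixed integer.

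By the theorem of Deligne and Serre \cite[Th.~4.1, 4.6]{DS}, there is an odd representation $r_\tau:\Gal_\Q\to GL_2(\C)$ with finite image whose local components are the Langlands parameters of $\tau$. (For the ramified primes, combine it with \cite[\S12]{JL}.) The central characters give $\det r_\tau|_{\Gal_E}=\lambda\lambda^c$. Put
\[
r_\rho=r_\tau|_{\Gal_E}\otimes(\lambda^c)^{-1}.
\]
Then $r_\rho$ has finite image, and $r_\rho^c\simeq r_\rho^\vee$. At a split prime, the parameter of $\rho_p$ is $(r_\rho\otimes\kappa^e)_\p$.

Suppose that $\rho_q$ has a vector of level $q^j$. After a twist by a character of the similitude factor, so does the representation of the similitude group. Such a twist does not change $r_\rho$ at $q$. Hence the conductor of $r_\rho$ at $q$ is bounded in terms of $q^j$. If $j=0$ and $\kappa$ is unramified at $q$, then $r_\rho$ is unramified at $q$, and $\tau_q$ is a twist of an unramified representation.

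\subsection{Controlling a single representation}

Fix an irreducible $\pi\subset\cH$. Let $\cR(\pi)$ be the set of $\rho$ onto which some $\FJ_m(w(v),\varphi)$, with $w\in\pi$ and $v$ special, has nonzero projection. If $\rho\in\cR(\pi)$ and $p$ is split, then $\rho_p$ is a quotient of the $GL_2(\Q_p)$-module
\[
\cJ_p=(\pi_p\otimes\overline\omega_{m,p})_{R(\Q_p)}.
\]
This module does not depend on $m$, as every $m$ is a norm at $p$. We say that $\cJ_p$ \emph{meets} a Bernstein block if its component in that block is nonzero. We write $\times$ for normalized parabolic induction.

\begin{lemma}\label{local}
Let $p$ be split. There is a character $\nu_p$, depending only on $\kappa_\p$ and unramified when $\kappa_\p$ is, such that one of the following holds.
\begin{enumerate}[(i)]
\item $\pi_p$ is generic, and $\cJ_p$ meets every block.
\item $\pi_p=(\chi_p\circ\det)\times\mu_p$, with $\mu_p$ an irreducible generic representation of $GL_2(\Q_p)$. The module $\cJ_p$ meets the block of $\chi_p\nu_p\times\xi$ for every character $\xi$, and all its irreducible subquotients have $\chi_p\nu_p$ in their cuspidal support.
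\end{enumerate}
\end{lemma}

\begin{proof}
Order the basis as $e_2,f_2,e_1,f_1$, and let $C\subset R(\Q_p)$ be the unipotent group in the last column. It is a maximal abelian subgroup of $R(\Q_p)$, normalized by $Q(\Q_p)$. So $\omega_{m,p}$ is induced from a character of $GL_2(\Q_p)C$, and $\cJ_p$ is a twist of the coinvariants $(\pi_p)_{C,\psi}$. In the notation of \cite{BZ}, we have $\cJ_p=\Phi^-(\pi_p)|_{GL_2}\otimes\nu_p$. By \cite[3.5]{BZ}, the module $\cJ_p\otimes\nu_p^{-1}$ has a filtration with quotients
\[
|\det|^{1/2}\pi_p^{(2)},\qquad|\cdot|^{1/2}\pi_p^{(3)}\times C_c^\infty(\Q_p^\times),\qquad\pi_p^{(4)}\otimes\mathcal G.
\]
Here the derivatives $\pi_p^{(j)}$ have finite length, and $\mathcal G$ is the Gelfand--Graev representation. If $\pi_p^{(4)}\ne0$ we are in case (i).

Suppose that $\pi_p^{(4)}=0\ne\pi_p^{(3)}$. By Tadi\'c's classification \cite{Ta}, a unitary representation with this property has the form in (ii). The Leibniz rule gives $|\cdot|^{1/2}\pi_p^{(3)}=\chi_p$. It also shows that $|\det|^{1/2}\pi_p^{(2)}$ is glued from $(\chi_p|\cdot|^{1/2})\circ\det$ and $\chi_p\times|\cdot|^{1/2}\mu_p^{(1)}$. This proves (ii).

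In the remaining case $\cJ_p$ has finite length. Let $T$ be nondegenerate. By the local form of (\ref{FJ}), the coinvariants $(\pi_p)_{N,T}$ for the character $\psi(\tr Tb)$ are the Whittaker coinvariants of $\cJ_p$. They are thus finite-dimensional, so $SU(T)(\Q_p)=SL_2(\Q_p)$ acts trivially on them. By strong approximation, the functionals $F\mapsto w(F)_T(1)$ with $w\in\pi$ are then $SU(T)(\R)$-invariant. As $\sigma$ has no $SU(V)$-invariant functional, they vanish by Lemma \ref{functional}. This contradicts Lemma \ref{bounded}(b).
\end{proof}

The next lemma prescribes $\rho$ at finitely many primes while keeping control of its ramification elsewhere. Let $S$ be a finite set containing 2, the primes where $\pi$ or $\kappa$ ramifies, and a split prime $\ell$.

\begin{lemma}\label{prescribe}
Let $\Sigma$ be a finite set of split primes with $\ell\notin\Sigma$. For each $p\in\Sigma$, choose a block met by $\cJ_p$. Then some $\rho\in\cR(\pi)$ lies in the chosen blocks and is unramified outside $S\cup\Sigma$.
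\end{lemma}

\begin{proof}
Let $p\in\Sigma$. The characters of $C$ that are nontrivial on the center of $R$ form an open $Q(\Q_p)$-orbit, with stabilizer $\Q_p^\times GL_2(\Q_p)C$. So $\pi_p$ contains the $Q(\Q_p)$-module compactly induced from $(\pi_p)_{C,\psi}$. Inducing only the summand that belongs to the chosen block, we obtain a nonzero $Q(\Q_p)$-submodule $\pi_p^\circ$ whose contribution to $\cJ_p$ lies in that block.

Choose a nonzero $w=\otimes w_q\in\pi$ that is spherical outside $S\cup\Sigma$ and has $w_p\in\pi_p^\circ$ for $p\in\Sigma$. By Corollary \ref{reduced}, some $(T,a)$ occurs in $w(v)$ with $T$ nondegenerate and $T[a_q]$ primitive outside $S\cup\Sigma$. Perturbing $a$, we may assume that $T[a_p]_{11}\ne0$ for $p\in\Sigma$. The sign of $T[a_\infty]_{11}$ is $\delta$, by Lemma \ref{functional} and the support of $v$.

The equation $T[x]=\delta$ thus has a solution on the line through $ae_1$ at each place of $\Sigma\cup\{\infty\}$. It has a solution in $a_q\cO_q^2$ for each $q\notin S\cup\Sigma$. By (F2), applied away from $\ell$, there is a rational solution $x$ that is close to the former solutions and lies in the latter lattices. Let $\gamma\in M(\Q)$ have first column $x$, and replace $(T,a)$ by $(T[\gamma],\gamma^{-1}a)$, so that $T_{11}=\delta$.

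We may perturb $a$ at $\Sigma\cup\{\infty\}$, and multiply it on the right by $GL_2(\cO_q)$ outside $S\cup\Sigma$. In this way we arrange that $a\in J(\A)g$, where $g$ has the form $\diag(\alpha,1)$ at $\Sigma\cup\{\infty\}$ and is trivial at the primes outside $S\cup\Sigma$. Hence $\FJ_\delta((g_fw)(g_\infty v),\varphi)\ne0$ for some $\varphi$. By averaging we may take $\varphi_q=1_{\cO_q}$ outside $S\cup\Sigma$. Any $\rho$ onto which this form projects has the required properties.
\end{proof}

\begin{prop}\label{rigid}
Case \textup{(ii)} of Lemma \ref{local} holds at every split prime. There is a character $\eta$ of $\Gal_E$ with $\eta^c=\eta^{-1}$ that is contained in $r_\rho$ for every $\rho\in\cR(\pi)$, and $\chi_p\nu_p=(\eta\kappa^e)_\p$ for every split $p$. Moreover, $\tr r_\tau$ vanishes outside $\Gal_E$ for every $\rho\in\cR(\pi)$.
\end{prop}

\begin{proof}
\emph{Construction of reducible $r_\rho$.} There are finitely many quadratic fields $E'\ne E$ unramified outside $S$. For each, choose a prime $p\notin S$ that is split in $E$ and inert in $E'$. Let $j\ge5$. At each of these primes, prescribe the block of some $\xi_1\times\xi_2$ such that $\xi_1/\xi_2$ has order greater than $j$ on $\Z_p^\times$. Lemma \ref{local} allows this in both cases. Let $\rho_j$ be given by Lemma \ref{prescribe}.

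In the projective image of the corresponding $r_\tau$, the decomposition groups at the chosen primes are cyclic of order greater than 5. The image is therefore not $A_4$, $S_4$, or $A_5$, so it is cyclic or dihedral. If it is dihedral, these decomposition groups lie in the rotation subgroup. The quadratic field cut out by that subgroup is then split at all the chosen primes and unramified outside $S$, so it is $E$. In either case $r_{\rho_j}=\alpha_j\oplus\beta_j$ is a sum of characters. We label them so that the order of $\beta_j$ tends to infinity with $j$.

\emph{Exclusion of generic components.} Suppose that $\pi_{p_0}$ is generic for a split $p_0$. Take $p_0\in S\setminus\{\ell\}$, and also prescribe a supercuspidal block at $p_0$ in the construction above. This contradicts the reducibility of $r_{\rho_j}$.

\emph{The character $\eta$.} Let $r=r_\rho$ with $\rho\in\cR(\pi)$, and let $B$ be the order of its image. By Lemma \ref{local}(ii), the representations $r$ and $r_{\rho_j}$ have a common eigenvalue at the Frobenius element of almost every prime of degree one. By Chebotarev's theorem they have one at every $g\in\Gal_E$. Hence $\det(1-\alpha_j(g)^{-1}r(g))=0$ unless $\beta_j(g)^B=1$, and the measure of this exceptional set tends to zero. It follows that the integer
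\[
\int_{\Gal_E}\det(1-\alpha_j^{-1}r)=1-\langle r,\alpha_j\rangle+\langle\det r,\alpha_j^2\rangle
\]
is zero for large $j$, so that $\alpha_j\subset r$. Applying this to one $r$, we may pass to a subsequence on which $\alpha_j=\eta$ is constant. Then $\eta$ is contained in every $r$. So is $(\eta^c)^{-1}$, and comparison with $\eta\oplus\beta_j$ gives $\eta^c=\eta^{-1}$.

Given a split $p$, use Lemma \ref{prescribe} to choose $\rho_p$ in the block of $\chi_p\nu_p\times\xi$, where $\xi\ne(\eta\kappa^e)_\p$ on $\Z_p^\times$. Its cuspidal support consists of $\chi_p\nu_p$ and an unramified twist of $\xi$. It also contains $(\eta\kappa^e)_\p$, which must therefore equal $\chi_p\nu_p$.

Finally, for any $\rho\in\cR(\pi)$, the representation $r_\tau|_{\Gal_E}$ contains $\zeta=\eta\lambda^c$ and has determinant $\zeta\zeta^c$. If $\zeta\ne\zeta^c$, then $r_\tau$ is induced from $\zeta$. Otherwise $\Gal_E$ acts by scalars, and complex conjugation has trace zero because $r_\tau$ is odd. In both cases the trace vanishes outside $\Gal_E$.
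\end{proof}

\subsection{Summing over representations}

We first remove the inert primes from $\det T$.

\begin{lemma}\label{inert}
Let $q\nmid n_0$ be inert, and let $w\in\cH$ be spherical at $q$. Suppose that $(T,a)$ occurs in $w(v)$ with $T[a_q]$ primitive. Then some $(T',a')$ occurs with $T'[a'_q]$ unimodular, and with $T'[a']=T[a]$ at all other primes.
\end{lemma}

\begin{proof}
Recenter at $q$, so that $a=1$ and $T=\diag(m,t)[\gamma]$. Here $m$ is a unit at $q$, and $\gamma\in M(\Q)$ is upper unipotent and integral at $q$. Let $f=\FJ_m(w(v),\varphi)$ with $\varphi_q=1_{\cO_q}$.

By Proposition \ref{rigid}, each component of $f$ comes, up to twist, from the spherical vector in a $\tau_q$ with Satake parameters $(s,-s)$. The normalized Whittaker function of this vector vanishes at $\diag(q^{2j+1},1)$. For $j\geq0$ it equals $q^{-j}s^{2j}$ at $\diag(q^{2j},1)$, and $(-s^2)^j$ at $\diag(q^j,q^j)$. Therefore $f_t(1)=0$ unless $\ord_qt=2j$ is even, and in that case
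\[
f_t(d(q^{-j})_q)=(-q)^jf_t(1).
\]
As $\varphi$ is arbitrary away from $q$, formula (\ref{FJ}) shows that $\ord_qt$ is even and that the pair $(\diag(m,t),d(q^{-j})_q\gamma)$ occurs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{threeprop}]
Write $\A_f=\A^{ns}\times\A^s$ for the decomposition into nonsplit and split primes, and $K(n_0n)=K^{ns}\times K^s(n)$. Decompose $\cH^{K^{ns}}=\bigoplus m(\pi^s)\pi^s$ under $G(\A^s)$. We must bound $\sum m(\pi^s)\dim(\pi^s)^{K^s(n)}$.

\emph{The characters.} Suppose that $\pi^{K(n_0n)}\ne0$. The conductor of each $\chi_p$ divides $n$. At nonsplit primes, Lemma \ref{bounded}(a) and Section \ref{one} bound the conductor of $\eta$, and show that it is unramified outside $n_0$. So the conductor of $\eta$ divides a fixed multiple of $n$. Since $\eta^c=\eta^{-1}$, its restriction to the units at $\p$ determines its restriction to the units at $\bar\p$. There are thus $O(n)$ choices for $\eta$, and hence for the family $(\chi_p)$. Fix one.

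\emph{The Fourier coefficients.} Let $w\in\cH^{K^{ns}}$ be nonzero. By Corollary \ref{reduced} and finitely many applications of Lemma \ref{inert}, some $(T,a)$ occurs in $w(v)$ with $T[a_q]\in\Omega_{q,\ord_qn_0}$ for $q\mid n_0$, and with $T[a_q]$ unimodular at every other nonsplit prime.

By the Hasse principle, such $T$ fall into finitely many classes under $M(\Q)$. For a given $T$, the possible $a_q$ form finitely many double cosets under $U(T)(\Q_q)$ and $M(\Q_q)\cap K^{ns}$. There is only one double coset when $q\nmid n_0$. We thus have a finite list of pairs $(T_i,a_i)$ with $a_i\in M(\A^{ns})$, depending only on $n_0$, such that we may always take
\[
T=T_i,\qquad a\in U(T_i)(\A^{ns})\,a_i\,M(\R\times\A^s).
\]

Choose $F_i=F_{\Phi,\xi}$ so that $F_i(x_{T_i})$ is an extreme weight vector of $\sigma$, and put
\[
B_i(w)(h)=w(F_i)_{T_i}(ha_i),\qquad h\in U(T_i)(\A).
\]
By Lemma \ref{functional}, $B_i$ takes values in a space $\cA_i$ of automorphic forms on $U(T_i)$ with fixed level at the nonsplit primes and fixed archimedean type. In case I the group $U(T_i)(\R)$ is compact, and in case II these are holomorphic or antiholomorphic forms of weight 2 on a curve. In both cases their dimension is bounded by a multiple of the index of the level. So if $K'(n)\subset GL_2(\A^s)$ is the subgroup of level $n$, we have
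\begin{equation}\label{curve}
\dim\cA_i^{K'(n)}\ll|GL_2(\Z/n)|.
\end{equation}
As $\sigma$ is irreducible, Lemma \ref{functional} also shows that $B_i(w)=0$ implies $w(F)_{T_i}(ha_i)=0$ for all $h$ and all $F=F_{\Phi,\xi}$. By the choice of the list, the common kernel of the $B_i$ therefore contains no nonzero $G(\A^s)$-submodule.

\emph{The count.} Put $\pi'_p=\mu_p\otimes\chi_p$ and $\pi'=\otimes_p\pi'_p$. Then $(\pi_p)_{N,T_i}\simeq\pi'_p$ as a representation of $U(T_i)(\Q_p)=GL_2(\Q_p)$. To see this, filter $\pi_p$ by the three $P$-orbits on the Grassmannian $\mathrm{Gr}$ of planes in 4-space. The closed orbit supports only the trivial character of $N$. The middle orbit contributes only when both inducing representations are generic. The open orbit gives $\pi'_p$.

Composition with the $B_i$ thus embeds $\Hom(\pi^s,\cH^{K^{ns}})$ in $\bigoplus_i\Hom(\pi',\cA_i)$. As the family $(\chi_p)$ is fixed, $\pi'$ determines $\pi^s$. The Iwasawa decomposition gives $\dim(\pi^s)^{K^s(n)}=|\mathrm{Gr}(\Z/n)|\dim\pi'^{K'(n)}$. By (\ref{curve}), the contribution of our family is at most
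\[
|\mathrm{Gr}(\Z/n)|\sum_i\dim\cA_i^{K'(n)}\ll|\mathrm{Gr}(\Z/n)|\,|GL_2(\Z/n)|\le n^8,
\]
because the last product counts the split injections $(\Z/n)^2\to(\Z/n)^4$. Summing over the $O(n)$ families proves Proposition \ref{threeprop}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
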